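\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\Nul}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}%
\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{A short proof of the Kaehler extension theorem\\
in codimension three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chion and Dajczer showed that a real Kaehler submanifold of codimension
$p=3$ or $4$ and rank larger than $p$ is, near a generic point, a holomorphic
hypersurface of a unique real Kaehler submanifold, and that the two are
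minimal simultaneously. We give a short self-contained proof. One elementary
lemma on complex flat bilinear forms is applied twice, first to find the
tangent spaces of the extension and then to find its rulings.
\end{abstract}
\blfootnote{2020 \textit{Mathematics Subject Classification}: 53B25, 53B35.}

Let $(M^{2n},J)$, $n\geq 2$, be a connected Kaehler manifold. As in
\cite{CD1}, an isometric immersion $f\colon M^{2n}\to\R^{2n+p}$ is called a
\emph{real Kaehler submanifold} when there is no open subset of $M^{2n}$ on
which it takes values in an affine hyperplane or, for even $p$, is holomorphic
under an isometric identification $\R^{2n+p}\cong\C^{n+p/2}$. Write
$\Delta(x)$ for the kernel at $x$ of the second fundamental form $\a$ of $f$,
and set $\Delta_c=\Delta\cap J\Delta$. The complex codimension $\varrho_f(x)$
of $\Delta_c(x)$ in $T_xM$ is the \emph{rank} of $f$ at $x$.

The rank cannot exceed $p$ when $p\leq 2$; see \cite{Da,CD1}. From $p=3$ on
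there is no such bound, because $f$ may factor as $f=F\circ j$, with
$F\colon N^{2n+2\ell}\to\R^{2n+p}$, $\ell\geq 1$, a real Kaehler submanifold
and $j\colon M^{2n}\to N^{2n+2\ell}$ a holomorphic isometric embedding. One
then calls $F$ a \emph{Kaehler extension} of $f$.

That large rank forces an extension was discovered by Dajczer and Gromoll
\cite{DG} for $p=3$, under a slightly stronger hypothesis, and by Yan and
Zheng \cite{YZ} for $p=4$. Chion and Dajczer \cite{CD1} brought these results
to the form stated below, which includes uniqueness. They later proved
existence up to $p=6$ in \cite{CD3}, building on the construction in
\cite{CD1} and on the algebraic theorem in \cite{CD2}. An earlier approach to
these codimensions is due to de Carvalho and Guimar\~aes \cite{CG}; see the
comments on it in \cite{CD3}. Our purpose is to give a simpler proof of the
main theorem of \cite{CD1}.

\begin{theorem}[Chion--Dajczer]\label{main}
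Let $p\in\{3,4\}$ and $n>p$, and suppose that the real Kaehler submanifold
$f\colon M^{2n}\to\R^{2n+p}$ has $\varrho_f>p$ at every point. Then, for each
connected component $U$ of some open dense subset of $M^{2n}$, the immersion
$f|_U$ has a unique Kaehler extension $F\colon N^{2n+2}\to\R^{2n+p}$. This
extension has constant rank $\varrho_F\leq p-2$, and it is minimal exactly
when $f|_U$ is minimal.
\end{theorem}

Since $N^{2n+2}$ can always be shrunk, extensions are regarded as germs along
$U$. Uniqueness thus means that if $f|_U=F\circ j=G\circ j'$ are two of them,
then there is a holomorphic isometry $\Phi$ between neighborhoods of $j(U)$
and $j'(U)$ with $\Phi\circ j=j'$ and $G\circ\Phi=F$.

The proof in \cite{CD1} starts from a quoted theorem on flat bilinear forms
and a criterion for holomorphicity. These yield a normal plane bundle and a
tangent distribution. The distribution is then shown to be integrable and the
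plane bundle to be parallel along it, and the rulings of $F$ are obtained as
the first normal spaces of its leaves. In \cite{YZ} the algebraic part is a
case analysis on the $(1,1)$-component of $\a$.

We work instead with the bundle $V$ of $(1,0)$-vectors of $M^{2n}$, viewed
inside $\C^{2n+p}$. The only algebraic input is Lemma~\ref{algebra}, which is
proved in half a page. Applied to the derivative of $V$, it adds one isotropic
line to $V$. The enlarged bundle $W$ has the same formal properties as $V$, so
the lemma can be applied again. It now provides a single direction that
detects the kernel of the derivative of $W$, and the symmetry of second
derivatives shows that this kernel is transversal to $V$. The kernel supplies
the rulings. No auxiliary foliation of $M^{2n}$ is needed, and neither is any
computation with the normal connection. Also, the uniqueness argument in
\cite{CD1} takes the competing extension to have constant rank, whereas here
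this is proved.

Several ingredients are borrowed. The horizontality of $V$ appears in
\cite{BEFT}, and the complex form of the Gauss equation in \cite{FHZ}. The
method of regular elements in Lemma~\ref{algebra} goes back to Moore
\cite{Mo}, and was used for Kaehler submanifolds in \cite{YZ,CG}. Extending a
submanifold along the kernel of a flat form defined on an enlarged tangent
bundle is the technique of Dajczer and Florit \cite{DF}, brought to this
problem in \cite{CG}. The ruled map \eqref{ruled} is that of \cite{YZ,CD1},
and the two dimension counts below that use $2(p-2)\leq p$ are adapted from
\cite{CD1}.

\section{Horizontal bundles and Kaehler extensions}

In this section the codimension is arbitrary. We express the Kaehler condition
through a vector bundle, and show how a larger bundle of the same kind
produces an extension.

Set $m=2n+p$ and extend the inner product of $\R^m$ to a complex
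\emph{bilinear} form $\<\,,\,\>$ on $\C^m$. Orthogonality refers to this form,
and dimensions of complex spaces are complex dimensions. A subspace $S$ is
\emph{isotropic} if $S\subset S^\perp$, and \emph{degenerate} if
$S\cap S^\perp\neq 0$. For a bilinear map $\beta\colon T\times E\to P$, we
denote by $\Sal(\beta)$ the span of its values and put
$\Nul(\beta)=\{Z\in E:\beta(T,Z)=0\}$. It is \emph{flat} if
$$
\<\beta(X,Z),\beta(Y,Z')\>=\<\beta(Y,Z),\beta(X,Z')\>
$$
for all $X,Y\in T$ and $Z,Z'\in E$.

A section $Z$ of $M\times\C^m$ is a $\C^m$-valued function, and $d_XZ$ is its
derivative along $X\in T_\C M=TM\otimes\C$. Tangent vectors of a submanifold
are identified with their images in $\C^m$. We call a smooth complex subbundle
$W\subset M\times\C^m$ \emph{horizontal} if
\begin{equation}\label{horizontal}
\<Z,Z'\>=0\quad\mbox{and}\quad\<dZ,Z'\>=0
\quad\mbox{for all } Z,Z'\in\Gamma(W).
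\end{equation}
Put $P_W=(W\oplus\bar W)^\perp$. The form is nondegenerate on $P_W$, and
$d_XZ\in W^\perp=W\oplus P_W$. Taking the second component defines a tensor
$$
\beta_W\colon T_\C M\times W\to P_W,\qquad \beta_W(X,Z)=(d_XZ)_{P_W}.
$$
Let $K_W=\Nul(\beta_W)$ and $\varrho_W=\dim W/K_W$. Thus a section $Z$ of $W$
lies in $K_W$ at a point exactly when $dZ$ takes values in $W$ at that point.
The function $\varrho_W$ is lower semicontinuous.

The basic example is the following. Let $g\colon N\to\R^m$ be an isometric
immersion. An orthogonal almost complex structure on $N$ amounts to an
isotropic bundle $V_g$, its $i$-eigenbundle, with $T_\C N=V_g\oplus\bar V_g$.
The structure is Kaehler when the Levi-Civita connection preserves $V_g$. As
$V_g$ is its own orthogonal space in $T_\C N$, we see that
\begin{center}
\emph{$N$ is Kaehler if and only if $V_g$ is horizontal.}
\end{center}
In that case $\beta_{V_g}(X,Z)=\a^g(X,Z)$. Hence $K_g:=K_{V_g}$ consists of
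the vectors $X-iJX$ with $X\in\Delta^g_c$, and $\varrho_{V_g}=\varrho_g$.

We call a horizontal bundle \emph{free} if there is no open set over which it
lies in a fixed isotropic subspace of dimension $m/2$. Such subspaces
correspond to the orthogonal complex structures of $\R^m$, so $V_g$ is free
exactly when $g$ is holomorphic on no open set. A horizontal bundle that
contains a free one is also free.

\begin{lemma}\label{bundles}
Let $W$ be a horizontal bundle.
\begin{itemize}
\item[(i)] The form $\beta_W$ is flat.
\item[(ii)] If $\Sal(\beta_W)$ is degenerate throughout an open set, then over
a smaller open set $W$ lies in a horizontal bundle of dimension $\dim W+1$.
\item[(iii)] If $P_W=0$, then $W$ is locally constant, and hence is not free.
\end{itemize}
\end{lemma}

\begin{proof}
The exterior derivative of $\<dZ,Z'\>=0$ reads
$\<d_XZ,d_YZ'\>=\<d_YZ,d_XZ'\>$. The $W$-components do not contribute to these
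products, which gives (i).

In (ii), the spaces $\Sal(\beta_W)\cap\Sal(\beta_W)^\perp$ form a subbundle
over a smaller open set. Let $\xi$ be a nowhere vanishing local section of it.
Then $\<\xi,\xi\>=\<Z,\xi\>=\<dZ,\xi\>=0$ for $Z\in\Gamma(W)$.
Differentiating, we get $\<d\xi,\xi\>=\<d\xi,Z\>=0$, so $W\oplus\C\xi$ is
horizontal.

If $P_W=0$, then $W$ is closed under differentiation, and (iii) follows.
\end{proof}

For a unitary frame $\{Z_i\}$ of $V_g$, flatness gives
$$
\sum_{i,k}\|\a^g(\bar Z_k,Z_i)\|^2=\Big\|\sum_i\a^g(\bar Z_i,Z_i)\Big\|^2.
$$
This recovers the fact, due to Dajczer and Rodr\'\i guez \cite{DR}, that $g$
is minimal if and only if $\a^g(\bar V_g,V_g)=0$.

From now on $f\colon M^{2n}\to\R^m$ is a real Kaehler submanifold and $V=V_f$.

\begin{proposition}\label{extension}
Let $W\supset V$ be a horizontal bundle of dimension $n+1$ such that
$\varrho_W$ is constant and $W=V+K_W$. Choose a complex line subbundle
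$\pi\colon\Lambda\to M$ of $K_W$ with $W=V\oplus\Lambda$. Then, on a
neighborhood $N$ of the zero section $j$ of $\Lambda$, the map
\begin{equation}\label{ruled}
F(\lambda)=f(\pi(\lambda))+\lambda+\bar\lambda
\end{equation}
is a Kaehler extension of $f$ with $V_F=\pi^*W$ and $\varrho_F=\varrho_W$. If
$F$ is minimal, so is $f$. If $f$ is minimal, then near any point $\Lambda$
can be chosen so that $F$ is minimal.
\end{proposition}

\begin{proof}
In terms of a local frame $\zeta$ of $\Lambda$ we have
$$
F(x,t)=f(x)+t\zeta(x)+\overline{t\zeta(x)},\qquad t\in\C.
$$
Since $d\zeta$ takes values in $W$, the complexified differential of $F$ takes
values in $\pi^*(W\oplus\bar W)$. It is an isomorphism onto this bundle along
the zero section, and hence on a neighborhood $N$. Condition
\eqref{horizontal} is preserved by pullback, so $V_F=\pi^*W$ makes the induced
metric Kaehler. The embedding $j$ is holomorphic because $V\subset W$, and
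$\varrho_F=\varrho_W$ because $\beta_{V_F}(X,Z)=\beta_W(\pi_*X,Z)$. If $V_F$
lies in a fixed subspace over an open set $A$, then $V$ lies in that subspace
over $\pi(A)$. Thus $F$, like $f$, is on no open set holomorphic or contained
in a hyperplane.

As $j$ is holomorphic, $\a$ and $\a^F$ agree on $\bar V\times V$. So $f$ is
minimal if $F$ is.

Now let $f$ be minimal. From $W=V+K_W$ we get $\beta_W(\bar V,W)=0$. This says
that $\bar\partial$ preserves $W$, that is, $W$ is a holomorphic subbundle of
$M\times\C^m$. So is $K_W$, being the kernel of the holomorphic bundle map
$Z\mapsto\partial Z \bmod W$, which has constant rank. Locally we may
therefore take $\zeta$ holomorphic. In holomorphic coordinates $z$ on $M$, the
vectors
$$
F_{z_i}=f_{z_i}+t\zeta_{z_i}\quad\mbox{and}\quad F_t=\zeta
$$
lie in $W$, so $(z,t)$ are holomorphic coordinates on $N$. These vectors
depend holomorphically on $(z,t)$, since
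$f_{z_i\bar z_k}=\a(\partial_{z_i},\partial_{\bar z_k})=0$. Hence
$\a^F(\bar V_F,V_F)=0$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We begin with the algebraic lemma. No symmetry of the form is required, which
is what allows us to use it for $W$ as well as for $V$.

\begin{lemma}\label{algebra}
Let $\beta\colon T\times E\to P$ be a flat bilinear map of finite dimensional
complex vector spaces, where $P$ carries a nondegenerate symmetric bilinear
form and $q=\dim P\leq 4$. If $\Sal(\beta)$ is nondegenerate, then
$\dim E/\Nul(\beta)\leq q$. If in addition $q\leq 2$, then
$\Nul(\beta)=\ker\beta(X,\cdot)$ for some $X\in T$.
\end{lemma}

\begin{proof}
We may assume $\beta\neq 0$. Write $B_X=\beta(X,\cdot)$. If every $B_X(E)$
were isotropic, flatness would give
$$
0=\<B_{X+Y}Z,B_{X+Y}Z'\>=2\<B_XZ,B_YZ'\>,
$$
and $\Sal(\beta)$ would be degenerate. So the $X$ for which $I=B_X(E)$ is not
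isotropic form a nonempty Zariski open set. The same is true of the $X$ for
which $B_X$ has maximal rank. Fix $X$ with both properties.

Let $Z\in\ker B_X$ and $Y\in T$. By flatness, $B_YZ\in I^\perp$. Moreover,
$B_YZ=t^{-1}B_{X+tY}Z$ lies in $B_{X+tY}(E)$ for $t\neq 0$, and these spaces
tend to $I$ as $t\to 0$ because the rank of $B_X$ is maximal. Therefore
$$
\beta(T,\ker B_X)\subset R:=I\cap I^\perp.
$$
Since $R\neq I$, we have $2\dim R<\dim I+\dim I^\perp=q$. If $R=0$, which is
always the case for $q\leq 2$, then $\Nul(\beta)=\ker B_X$ and we are done.

Otherwise $R=\C\xi$ and $\dim I\leq q-1$. By nondegeneracy there are $Y,Z'$
with $\<\xi,B_YZ'\>\neq 0$. If $B_XZ=B_YZ=0$, then $\beta(T,Z)$ is contained
in $\C\xi$ and, by flatness, orthogonal to $B_YZ'$. Hence it vanishes. Thus
$\Nul(\beta)$ is the kernel of $B_Y\colon\ker B_X\to\C\xi$, and its
codimension in $E$ is at most $\dim I+1\leq q$.
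\end{proof}

\begin{lemma}\label{low}
Let $W$ be a free horizontal bundle with $q=\dim P_W\leq 2$. Then
$\Sal(\beta_W)$ is nondegenerate on a dense set, and $\varrho_W\leq q$
everywhere.
\end{lemma}

\begin{proof}
If $\Sal(\beta_W)$ were degenerate on an open set, Lemma~\ref{bundles}(ii)
would give a free horizontal bundle $W'\supset W$ with
$\dim P_{W'}=q-2\leq 0$, against Lemma~\ref{bundles}(iii). The bound follows
from Lemma~\ref{algebra} and semicontinuity.
\end{proof}

In the rest of this section $f$ satisfies the hypotheses of
Theorem~\ref{main}. The next lemma is the core of the proof.

\begin{lemma}\label{core}
Over any open subset of $M$ there is at most one horizontal bundle
$W\supset V$ of dimension $n+1$. There is an open dense subset $M_0$ on which
$W$ exists, $\varrho_W\leq p-2$ is locally constant, and $W=V+K_W$.
\end{lemma}

\begin{proof}
Any such $W$ is free and has $\dim P_W=p-2$, so $\varrho_W\leq p-2$ by
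Lemma~\ref{low}. Let $W'$ be another one. At each point, $V\cap K_W\cap K_{W'}$
has codimension at most $2(p-2)\leq p<\varrho_f$ in $V$, and so contains a
vector $Z\notin K_f$. Extend $Z$ to a section of $V$. At the given point, some
$d_XZ$ lies outside $V$ but in both $W$ and $W'$. Hence $W=W'$.

Since $\varrho_f>p$, Lemma~\ref{algebra} shows that $\Sal(\beta_V)$ is
degenerate everywhere. By Lemma~\ref{bundles}(ii), every open set contains a
smaller one over which $W$ exists. By uniqueness these bundles fit together
over an open dense set. On a smaller open dense set $r=\varrho_W$ is locally
constant, so that $K=K_W$ is a subbundle. Let $M_0$ be the open part of this
set where $K\not\subset V$, that is, where $W=V+K$.

To see that $M_0$ is dense, suppose that $K\subset V$ on an open set. By
Lemmas~\ref{low} and~\ref{algebra}, this set contains a point $x$ at which
$K=\ker\beta_W(X,\cdot)$ for some vector $X$, which we extend to a vector
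field. Let $Z\in\Gamma(K)$. Its first derivatives are sections of $W$, so the
$P_W$-component of $d_Xd_YZ-d_Yd_XZ=d_{[X,Y]}Z$ is
$$
\beta_W(X,d_YZ)=\beta_W(Y,d_XZ).
$$
Consequently, if $d_XZ\in K$ at $x$, then $d_YZ\in K\subset V$ at $x$ for
every $Y$, and so $Z(x)\in K_f(x)$. In other words, $K_f(x)$ contains the
kernel of the linear map
$$
K(x)\to W(x)/K(x),\qquad Z\mapsto d_XZ \bmod K.
$$
The source has codimension $r-1$ in $V(x)$ and the target has dimension $r$.
Thus $\varrho_f(x)\leq 2r-1\leq 3$, a contradiction.
\end{proof}

Lemma~\ref{core} and Proposition~\ref{extension} already give the existence of
the extension. For uniqueness we show that any extension has the same tangent
spaces and rulings. Here we use the classical properties of the relative
nullity foliation, which are proved in the Appendix.

\begin{lemma}\label{any}
Let $U\subset M_0$ be open and connected, let $G\colon N'\to\R^m$ be a Kaehler
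extension of $f|_U$, and regard $U$ as a submanifold of $N'$. Then $V_G=W$ and
$K_G=K_W$ along $U$, and $\varrho_G$ is constant in a neighborhood of $U$.
\end{lemma}

\begin{proof}
The bundle $V_G$ is free, so $G$ has positive codimension by
Lemma~\ref{bundles}(iii). Hence $U$ is a complex hypersurface of $N'$. Then
$\varrho_G\leq p-2$ by Lemma~\ref{low}, and $V_G|_U=W$ by Lemma~\ref{core}.
Thus $\beta_W$ is the restriction of $\a^G$ to $T_\C U\times W$, and along $U$
we have
\begin{equation}\label{inclusion}
K_G\subset K_W,\quad\mbox{with equality wherever } K_G\not\subset V.
\end{equation}
Indeed, in the latter case $TN'=TU+\Delta_c^G$, and $\a^G(\cdot,K_W)$ vanishes
on both summands.

Fix $x\in U$. After replacing $N'$ by a small neighborhood of $x$, we may
assume that $U$ is the zero set of a holomorphic function $u$, and that $x$
lies in the closure of the open set $O$ where $\varrho_G$ takes its maximum
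value $s$. It suffices to find a point of $O\cap U$ at which
$K_G\not\subset V$. For then \eqref{inclusion} gives
$s=\varrho_W\leq\varrho_G(x)$, whence $x\in O$ and $K_G(x)=K_W(x)$.

Choose $y_k\in O$ tending to $x$ such that $K_G(y_k)$ converges to a subspace
$Q$. Then $Q\subset K_W(x)$, and $E=Q\cap V(x)$ has codimension at most
$s\leq p-2$ in $V(x)$. We claim that $\a(Z,Z)\neq 0$ for some $Z\in E$. Write
$W(x)=V(x)\oplus\C\xi$ with $\xi$ normal to $f$. Since $E\subset K_W(x)$, the
values of $\a(\cdot,E)$ lie in $\C\xi$. By \eqref{horizontal} we have
$\<\a(\bar V,V),\xi\>=0$, and conjugation gives $\<\a(\bar V,V),\bar\xi\>=0$.
Therefore $\a(\bar V,E)=0$. If also $\a(E,E)=0$, then $Z\mapsto\a(\cdot,Z)$
would map $E$ into $\Hom(V(x)/E,\C\xi)$ with kernel inside $K_f(x)$. This
would give $\varrho_f(x)\leq 2(p-2)\leq p$. So $\a(E,E)\neq 0$, and the claim
follows by polarization.

Take $Z_k\in K_G(y_k)$ tending to this $Z$. For $t$ in a small fixed disc in
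$\C$, set
$$
c_k(t)=\exp_{y_k}(tZ_k+\bar t\bar Z_k)\quad\mbox{and}\quad
c(t)=\exp_x(tZ+\bar t\bar Z),
$$
where $\exp$ is the exponential map of $N'$. By Proposition~\ref{leaves}, each
$c_k$ lies in a leaf of $\Delta_c^G$ in $O$, the map $G\circ c_k$ is affine,
and $V_G$ is constant along $c_k$. In particular $c_k$ is holomorphic, since
$\partial_t(G\circ c_k)=Z_k\in V_G$. As $c_k\to c$ uniformly, $G\circ c$ is
affine too. Because $\a(Z,Z)\neq 0$, the disc $c$ cannot lie in $U$. Thus
$u\circ c$ vanishes at $0$ but not identically. By Hurwitz's theorem, for
large $k$ the function $u\circ c_k$ has an isolated zero.

If $K_G\subset V$ held throughout $O\cap U$, then $\Delta_c^G$ would restrict
to a foliation of $O\cap U$. A leaf through a point of $U$ would then lie in
$U$ near that point, and $u\circ c_k$ could have no isolated zero. So the
required point exists.
\end{proof}

\begin{remark}
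If $G$ is assumed to have constant rank, one may take $y_k=x$ and $c_k=c$. Then
Hurwitz's theorem and the last assertion of Proposition~\ref{leaves} are not
needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be a connected component of $M_0$. By Lemma~\ref{core} and
Proposition~\ref{extension}, the map \eqref{ruled} is a Kaehler extension of
$f|_U$ of constant rank $\varrho_F=\varrho_W\leq p-2$.

Let $G\colon N'\to\R^m$ be another extension. By Lemma~\ref{any}, we may
shrink $N'$ around $U$ so that $\varrho_G$ is constant, and we have
$\Lambda\subset K_G$. Near the zero section of $\Lambda$ define
$$
\Phi(\lambda)=\exp_{\pi(\lambda)}(\lambda+\bar\lambda)\in N'.
$$
Proposition~\ref{leaves} gives $G\circ\Phi=F$ and $\Phi^*V_G=\pi^*W=V_F$.
Hence $\Phi$ is a holomorphic local isometry. It restricts to the identity of
the embedded submanifold $U$, so it is a diffeomorphism between neighborhoods
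of $U$ in $N$ and in $N'$. This proves uniqueness, and the same argument works
over any connected open subset of $U$.

If $F$ is minimal, then so is $f|_U$ by Proposition~\ref{extension}.
Conversely, if $f|_U$ is minimal, that proposition provides a minimal
extension near each point of $U$. By the uniqueness just proved it agrees with
$F$ near that point. Thus $F$ is minimal on a neighborhood of $U$, which we
take as $N$.
\end{proof}

\section{Appendix}

The facts below are classical for the distribution $\Delta$; see \cite{DT}.
We prove them for $\Delta_c$, without assuming that $\dim\Delta$ is constant.

\begin{proposition}\label{leaves}
Let $g\colon N\to\R^m$ be an isometric immersion of a Kaehler manifold, and
let $O$ be the open set where $\varrho_g$ is maximal. On $O$ the distribution
$\Delta_c^g$ is integrable, its leaves are totally geodesic in $N$ and in
$\R^m$, and $V_g$ is constant along them. A geodesic of $N$ that starts
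tangent to a leaf never leaves it.
\end{proposition}

\begin{proof}
For sections $S,T$ of $\Delta_c^g$, the Codazzi equation gives
$\a^g(\cdot,\nabla_ST)=0$. Applying this to $JT$ as well, we get
$\nabla_ST\in\Delta_c^g$. Together with $\a^g(S,\cdot)=0$, this proves all but
the last assertion.

For the last one, let $\gamma\colon[0,b]\to N$ be a geodesic with
$\gamma([0,b))$ in a leaf. We have to show that $\gamma(b)\in O$. Extend
$\gamma'(0)$ to a section $S$ of $\Delta_c^g$ near $y=\gamma(0)$. For each
$t<b$, the map $\psi_t=\exp(tS)$ is defined near $y$ and moves points along
the leaves. Hence $g\circ\psi_t=g+tS$ and $\psi_t^*V_g=V_g$. The chain rule at
$y$ gives
$$
\a^g_y(X,Z)=\a^g_{\gamma(t)}(X+t\,d_XS,Z)
$$
for $X\in T_yN$ and $Z\in V_g(y)=V_g(\gamma(t))$. By continuity this also
holds for $t=b$. Therefore $K_g(\gamma(b))\subset K_g(y)$, and the rank at
$\gamma(b)$ is maximal.
\end{proof}

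\end{document}
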